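\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ov}{\overline}

\begin{document}

\title{Polynomial sequences with square-root discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_{N}(\bs{\alpha})$ be the unnormalised discrepancy modulo one of the values of $\alpha_{1}n+\dotsb+\alpha_{k}n^{k}$ at $n=1,\dotsc,N$. For every $k\geq 3$ we prove that
$$\Delta_{N}(\bs{\alpha})=O\big(\sqrt{N}\big)$$
on a set of vectors $\bs{\alpha}\in\mb{R}^{k}$ of full Hausdorff dimension, whereas the set on which $\Delta_{N}(\bs{\alpha})=o(\sqrt{N})$ has smaller dimension. The upper bound comes from a general statement: any real sequence acquires discrepancy $O(\sqrt{N})$ after a suitable cubic polynomial with arbitrarily small coefficients is added to it. The same holds along the primes. The proof combines a Cantor construction with a local fourth moment estimate that reproduces its own hypothesis from one scale to the next.
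\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
We write $e(x):=\exp(2\pi ix)$, and $\{x\}$ for the fractional part of $x$. The discrepancy of a real sequence $\bs{y}=(y_{n})$ on a finite set $\mc{S}\subset\mb{N}$ is
$$\Delta(\bs{y};\mc{S}):=\sup_{0\leq a<b\leq 1}\Big|\#\big\{n\in\mc{S}:a\leq\{y_{n}\}<b\big\}-(b-a)\#\mc{S}\Big|.$$
For $\bs{\alpha}\in\mb{R}^{k}$ we put $P_{\bs{\alpha}}(n):=\alpha_{1}n+\dotsb+\alpha_{k}n^{k}$ and $\Delta_{N}(\bs{\alpha}):=\Delta(P_{\bs{\alpha}};\{1,\dotsc,N\})$. The numbers $1,2,4,\dotsc$ are called \emph{dyadic}. For dyadic $M$, a \emph{block} of length $M$ is a set $\{aM+1,\dotsc,(a+1)M\}$ with $a\geq 0$ an integer. Two blocks of the same length are \emph{separated} if they are neither equal nor consecutive. Hausdorff dimension is denoted by $\dim$. The constants implied by $\ll$, $\gg$ and $O$ are absolute, unless a subscript indicates otherwise.

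\subsection{Background}
Weyl \cite{Weyl} proved that $\Delta_{N}(\bs{\alpha})=o(N)$ as soon as one entry of $\bs{\alpha}$ is irrational. How small $\Delta_{N}(\bs{\alpha})$ can be made, for all $N$ at once, depends on the degree. For $k=1$ the least possible order is $\log N$, and badly approximable numbers attain it \cite[Chapter 2]{KN}. For $k=2$ the picture changes. Hardy and Littlewood \cite{HL} showed that $\sum_{n\leq N}e(\alpha n^{2})$ is never $o(\sqrt{N})$, and by Koksma's inequality
\begin{equation}
\label{eq:Koksma}
\Big|\sum_{n\in\mc{S}}e(y_{n})\Big|\leq 2\pi\,\Delta(\bs{y};\mc{S})
\end{equation}
the same is true of the discrepancy of $(\alpha n^{2})$. Finer results in degree two are due to Behnke \cite{Behnke} and to Fiedler, Jurkat and K\"orner \cite{FJK}.

In degree $k\geq 3$ the transformation formula for theta sums is no longer available, and the known bounds of size close to $\sqrt{N}$ are metric.

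\begin{theorem}[Baker \cite{Baker}]
\label{thm:Baker}
Let $(a_{n})$ be a strictly increasing sequence of positive integers and let $\varepsilon>0$. For almost all $\alpha\in\mb{R}$ and all $N\geq 2$ we have
$$\Delta\big((\alpha a_{n});\{1,\dotsc,N\}\big)\ll_{\alpha,\varepsilon,(a_{n})}\sqrt{N}(\log N)^{3/2+\varepsilon}.$$
\end{theorem}

Aistleitner and Larcher \cite{AL} proved that, if $a_{n}$ is an integer polynomial of degree at least two in $n$, or in the $n$-th prime, then for almost all $\alpha$ this discrepancy exceeds $N^{1/2-\varepsilon}$ infinitely often. These results identify the typical exponent, but they do not say whether the order $\sqrt{N}$ itself can be reached. We know of no earlier proof that even one polynomial of degree $k\geq 3$ with irrational leading coefficient has discrepancy of order at most $\sqrt{N}$.

\subsection{Main result}
We show that such polynomials exist in every degree $k\geq 3$, and that $\sqrt{N}$ is the exact threshold for full dimension.

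\begin{theorem}
\label{thm:main}
There are absolute constants $\varepsilon_{0},c>0$ such that the following holds for all $k\geq 3$.
\begin{itemize}
\item[$i)$] The set of $\bs{\alpha}\in\mb{R}^{k}$ with $\sup_{N}\Delta_{N}(\bs{\alpha})/\sqrt{N}<\infty$ meets every non-empty open set in a set of dimension $k$.
\item[$ii)$] The set of $\bs{\alpha}\in\mb{R}^{k}$ with $\limsup_{N\to\infty}\Delta_{N}(\bs{\alpha})/\sqrt{N}<\varepsilon_{0}$ has dimension at most $k-c/k$.
\end{itemize}
\end{theorem}

Part $i)$ needs only three free coefficients, and nothing has to be known about the remaining terms. Given a real sequence $(x_{n})$ and $\bs{\theta}\in\mb{R}^{3}$, we set
$$y_{n}(\bs{\theta}):=x_{n}+\theta_{1}n+\theta_{2}n^{2}+\theta_{3}n^{3}.$$
Given $\mc{A}\subset\mb{N}$ and a dyadic number $N$, we let $A_{N}$ be the least number such that
\begin{equation}
\label{eq:spread}
\#(\mc{A}\cap J)\leq A_{N}\left(\frac{\#J}{N}\right)^{9/10}\quad\mbox{for all blocks }J\subset[1,N].
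\end{equation}
For example, $A_{N}=N$ when $\mc{A}=\mb{N}$.

\begin{prop}
\label{prop:main}
Let $(x_{n})$ be any real sequence, let $\mc{A}\subset\mb{N}$, let $U\subset\mb{R}^{3}$ be non-empty and open, and let $\eta>0$. Then $U$ has a subset of dimension at least $3-\eta$ whose points $\bs{\theta}$ satisfy
$$\Delta\big(\bs{y}(\bs{\theta});\mc{A}\cap[1,X]\big)\ll_{U,\eta}\sqrt{A_{N}}$$
for all dyadic $N$ and all $X\leq N$.
\end{prop}

To deduce Theorem \ref{thm:main} $i)$, take $\mc{A}=\mb{N}$ and $x_{n}=\alpha_{4}n^{4}+\dotsb+\alpha_{k}n^{k}$, and let $\eta\to 0$. Inside any open cube, every slice of the set in question obtained by fixing $\alpha_{4},\dotsc,\alpha_{k}$ has dimension $3$. For a subset of $\mb{R}^{k}$ of dimension less than $k$, almost all such slices have dimension less than $3$ \cite[Theorem 7.7]{Mattila}. The claim follows.

The factor $\log N$ in Theorem \ref{thm:Baker} cannot be removed by a Borel--Cantelli argument, because one expects a bound $C\sqrt{N}$ to fail with a fixed positive probability at every dyadic scale. Divergent families of events of this kind can be avoided by the methods of Peres and Schlag \cite{PS} and of Badziahin and Velani \cite{BV}, provided that each event is rare inside every small box that the construction visits. This is the difficulty here, since orthogonality is lost on small boxes.

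We overcome it by imposing further conditions, which say that the short-range correlations of $e(hy_{n})$ are small. If they hold at one point of a small box, then certain fourth moments over that box are dominated by their diagonal terms. This makes correlations of longer range small on most of the box, so the conditions can be maintained indefinitely. The geometric input is a form of the biorthogonality used by Fefferman \cite{Fefferman} and C\'ordoba \cite{Cordoba}. Proceeding from short to long correlations is in the spirit of the high-low argument of Guth, Maldague and Wang \cite{GMW}, and we pass from bilinear to linear bounds by the broad-narrow argument of Bourgain and Guth \cite{BG}.

Our proof uses all three coefficients, so it says nothing about $k=2$ or about the monomials $\alpha n^{k}$. Also, Theorem \ref{thm:main} $ii)$ does not exclude that individual polynomials of degree $k\geq 3$ with irrational leading coefficient have discrepancy $o(\sqrt{N})$.

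\subsection{Applications}
Let $\mc{P}$ be the set of primes. By the Brun--Titchmarsh inequality \cite{MV}, a block of length $M$ contains $O(M/\log 2M)$ primes, so that $A_{N}\ll N/\log 2N$ for $\mc{A}=\mc{P}$. Proposition \ref{prop:main} and the slicing argument above give the following.

\begin{cor}
\label{cor:primes}
Let $k\geq 3$. In every non-empty open subset of $\mb{R}^{k}$ there is a set of dimension $k$ of vectors $\bs{\alpha}$ such that
$$\Delta\big(P_{\bs{\alpha}};\mc{P}\cap[1,X]\big)\ll_{\bs{\alpha}}\sqrt{\frac{X}{\log X}}\quad\mbox{for all }X\geq 2.$$
\end{cor}

By (\ref{eq:Koksma}), the sum $\sum_{p\leq X}e(P_{\bs{\alpha}}(p))$ is then at most a constant times the square root of its number of terms. Koksma's inequality for the function $\{x\}$ also shows that the vectors in Theorem \ref{thm:main} $i)$ satisfy
$$\sum_{n\leq N}\lfloor P_{\bs{\alpha}}(n)\rfloor=\sum_{n\leq N}P_{\bs{\alpha}}(n)-\frac{N}{2}+O_{\bs{\alpha}}\big(\sqrt{N}\big).$$
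When $P_{\bs{\alpha}}$ is positive, this counts the lattice points under its graph with a square-root error term.

\section{Cantor sets with anisotropic cells}
\label{sec:Cantor}

For $t\in\mb{Z}$, a \emph{cell of level $t$} is a closed box
$$\prod_{i=1}^{3}\left[a_{i}2^{-it},(a_{i}+1)2^{-it}\right],\qquad a_{1},a_{2},a_{3}\in\mb{Z}.$$
It has volume $2^{-6t}$ and is tiled by cells of level $t+1$.

The first half of the next proof is the counting argument of Badziahin and Velani \cite[Theorem 3]{BV}, which Fregoli \cite[Proposition 2.1]{Fregoli} carried over to cubes in any dimension.

\begin{prop}
\label{prop:Cantor}
Let $C$ be a cell of level $t_{0}\geq 0$, let $0<\eta<1$, and let $\mc{E}$ be a countable family of subsets of $\mb{R}^{3}$. Suppose that each $E\in\mc{E}$ comes with integers $t_{0}\leq a(E)<t(E)$ and a number $\delta(E)$ such that, in every cell of level $a(E)$ contained in $C$, the proportion of cells of level $t(E)$ that meet $E$ is at most $\delta(E)$. If
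\begin{equation}
\label{eq:Cantor}
\sum_{E:\,t(E)=t}\delta(E)\,2^{\eta(t-a(E))}\leq\frac{1-2^{-\eta}}{2}\quad\mbox{for all }t>t_{0},
\end{equation}
then $C\setminus\bigcup_{E\in\mc{E}}E$ has dimension at least $3-\eta$.
\end{prop}

\begin{proof}
We first show that this set is non-empty, assuming only that (\ref{eq:Cantor}) holds with its right-hand side doubled. Put $C_{t_{0}}:=C$, and let $C_{t}$ be the union of those cells of level $t$ in $C_{t-1}$ that meet no $E$ with $t(E)=t$. Let $m_{t}$ be the volume of $C_{t}$. If $m_{s}\geq 2^{-\eta}m_{s-1}$ for $t_{0}<s<t$, then
$$m_{t}\geq m_{t-1}-\sum_{t(E)=t}\delta(E)\,m_{a(E)}\geq m_{t-1}\Big(1-\sum_{t(E)=t}\delta(E)\,2^{\eta(t-a(E))}\Big)\geq 2^{-\eta}m_{t-1}.$$
By induction the nested compact sets $C_{t}$ are all non-empty. A point in their intersection lies in no $E$.

Now assume (\ref{eq:Cantor}), and suppose that the dimension is less than $3-\eta$. Then $C\setminus\bigcup E$ can be covered by sets $U_{j}$ of diameter at most $2^{-t_{j}}$, where $t_{j}>t_{0}$ and $\sum_{j}2^{-(3-\eta)t_{j}}$ is as small as we please. The cells of level $t_{j}$ meeting $U_{j}$ have total volume $O(2^{-3t_{j}})$. We may therefore adjoin the sets $U_{j}$ to $\mc{E}$, with $a(U_{j})=t_{0}$, $t(U_{j})=t_{j}$ and $\delta(U_{j})\ll 2^{6t_{0}-3t_{j}}$. The enlarged family satisfies (\ref{eq:Cantor}) with the right-hand side doubled, and it covers $C$. This is a contradiction.
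\end{proof}

\section{Proof of Proposition \ref{prop:main}}
\label{sec:proof}

We define two types of exceptional sets, check that Proposition \ref{prop:Cantor} applies to them, and bound the discrepancy at points that avoid them all.

Fix a dyadic number $N$ and write $A:=A_{N}$. There is nothing to prove if $A=0$, so we consider only those $N$ with $A>0$. Then $A\geq N^{9/10}$, by (\ref{eq:spread}) for blocks of length one. All blocks and intervals of integers below lie in $[1,N]$, and we usually suppress $N$ from the notation. For an integer $h\neq 0$ we put
$$u^{h}_{n}(\bs{\theta}):=\mathbf{1}_{\mc{A}}(n)\,e\big(hy_{n}(\bs{\theta})\big),\qquad S_{h}(I;\bs{\theta}):=\sum_{n\in I}u^{h}_{n}(\bs{\theta}).$$

For a smooth function $g(s,\rho)$ on $\mb{R}^{2}$, let $\|g\|_{b}$ be the supremum over $[-1,2]\times\mb{R}$ of the moduli of its partial derivatives of order at most $b$. For functions on $\mb{R}^{4}$ we use the same notation, with the supremum taken over $([-1,2]\times\mb{R})^{2}$. For a block $J$ and a real number $0<Q\leq N$ we consider the correlation sum
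$$T_{h,Q}(J,g;\bs{\theta}):=\sum_{n,m\in J}g\left(\frac{n}{N},\frac{m-n}{Q}\right)u^{h}_{m}(\bs{\theta})\,\ov{u^{h}_{n}(\bs{\theta})}.$$
Let $\mc{G}$ be the class of smooth complex functions $g$ that are supported in $1/2\leq|\rho|\leq 2$ and have $\|g\|_{6}\leq 1$. For dyadic $M\leq N$, we call $\bs{\theta}$ \emph{$(h,M)$-good} if
$$|T_{h,M}(J,g;\bs{\theta})|\leq A\,(M/N)^{1/4}\quad\mbox{for all blocks }J\mbox{ and all }g\in\mc{G}.$$
We call $\bs{\theta}$ \emph{$(h,Q)$-regular} if it is $(h,M)$-good for every dyadic $M<Q$. This condition is empty for $Q\leq 1$. Both notions are unchanged when $h$ is replaced by $-h$.

For dyadic $H\leq N/2$ and $M\leq N$ we also set
$$f_{H}(I;\bs{\theta},x):=\sum_{H\leq h<2H}c_{h}S_{h}(I;\bs{\theta})e(hx),\qquad\lambda_{H}(M):=H\sqrt{A}\left(\frac{HN}{M}\right)^{-1/8},$$
where $c_{h}:=H(1/h-1/N)\in(0,1]$. Let $R:=2^{16}$. An \emph{$M$-pair} is a pair of separated blocks of length $M$ at distance at most $RM$ from each other.

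Let $K_{0}$ be a large dyadic number. Each exceptional set has a \emph{complexity} $K$, which is a dyadic number not less than $K_{0}$.\vspace{2mm}
\begin{itemize}
\item[Type 1.] Let $h\geq 1$, let $M$ be dyadic, and suppose that $K:=N/M\geq\max\{K_{0},h^{8}\}$. Then $E_{1}(N,h,M)$ is the set of points that are $(h,M)$-regular but not $(h,M)$-good.\vspace{2mm}
\item[Type 2.] Let $H\leq N/2$ and $M\leq N$ be dyadic, and suppose that $K:=HN/M\geq K_{0}$. Then $E_{2}(N,H,M)$ is the set of points $\bs{\theta}$ that are $(h,NK^{-200})$-regular for all $H\leq h<2H$ and satisfy
$$\min\big\{|f_{H}(J;\bs{\theta},x)|,\,|f_{H}(J';\bs{\theta},x)|\big\}>\lambda_{H}(M)$$
for some $x\in\mb{R}$ and some $M$-pair $(J,J')$.\vspace{2mm}
\end{itemize}
All these sets are invariant under translation by $\mb{Z}^{3}$. The heart of the paper is the following estimate, proved in Section \ref{sec:density}.

\begin{lem}
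\label{lem:density}
Suppose that $K_{0}$ exceeds a suitable absolute constant. Let $E$ be an exceptional set belonging to $N$, of complexity $K$, and put $W:=K^{203}$. Then, in every cell of level $\log_{2}(N/W)$, the proportion of cells of level $\log_{2}(NW)$ that meet $E$ is at most $K^{-1/3}$.
\end{lem}

We also need a standard smoothing inequality, in which the sum over $h$ stays inside the absolute value. We include a proof in Section \ref{sec:smoothing}.

\begin{lem}
\label{lem:smoothing}
If $\#\mc{S}\leq N$, then for every real sequence $\bs{y}$ we have
$$\Delta(\bs{y};\mc{S})\ll 1+\sup_{x\in\mb{R}}\bigg|\sum_{1\leq h<N}\Big(\frac{1}{h}-\frac{1}{N}\Big)e(hx)\sum_{n\in\mc{S}}e(hy_{n})\bigg|.$$
\end{lem}

We now prove Proposition \ref{prop:main}. We may assume that $406\eta\leq 1/8$. Choose a cell $C\subset U$ of some level $t_{0}\geq 0$, and let $\mc{E}$ consist of the exceptional sets for all $N$. In the notation of Lemma \ref{lem:density}, put
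$$t(E):=\log_{2}(NW),\qquad a(E):=\max\{t_{0},\log_{2}(N/W)\},\qquad\delta(E):=2^{6t_{0}}K^{-1/3}.$$
For large $K_{0}$ we have $t(E)>a(E)$, and Lemma \ref{lem:density} shows that $\delta(E)$ is admissible. Indeed, this is immediate if $\log_{2}(N/W)\geq t_{0}$. If $0\leq\log_{2}(N/W)<t_{0}$, restricting from a cell of that level to $C$ multiplies the proportion by at most $2^{6t_{0}}$. If $\log_{2}(N/W)<0$, periodicity shows that the lemma also holds for cells of level $0$, and we argue in the same way.

The values of $t(E)$ and $K$ determine $N$. For given $N$ and $K$ there are at most $K^{1/8}$ sets of type 1 and at most $1+\log_{2}K$ sets of type 2. Moreover $2^{\eta(t(E)-a(E))}\leq W^{2\eta}\leq K^{1/8}$. Hence the left-hand side of (\ref{eq:Cantor}) is
$$\ll 2^{6t_{0}}\sum_{K\geq K_{0}\ \mathrm{dyadic}}K^{\frac18-\frac13+\frac18}\ll 2^{6t_{0}}K_{0}^{-1/12}.$$
We fix $K_{0}$, in terms of $t_{0}$ and $\eta$, so that (\ref{eq:Cantor}) holds. The points of $C$ that lie in no exceptional set then form a set of dimension at least $3-\eta$.

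Let $\bs{\theta}$ be such a point and fix $N$. If $N/M\geq\max\{K_{0},h^{8}\}$, then $\bs{\theta}$ is $(h,M)$-good, since the least $M$ for which this failed would place $\bs{\theta}$ in $E_{1}(N,h,M)$. In the definition of a set of type 2 we have $h<2H\leq 2K$, and so $K^{200}\geq\max\{K_{0},h^{8}\}$. Thus $\bs{\theta}$ satisfies the regularity condition in that definition, and must violate the other one.

Fix $H$, write $\lambda:=\lambda_{H}$, and let $\mu(M)$ be the maximum of $|f_{H}(J;\bs{\theta},x)|$ over all $x$ and all blocks $J$ of length $M$. We claim that
\begin{equation}
\label{eq:mu}
\mu(M)\leq R\lambda(M)\quad\mbox{if }M<R\mbox{ or }HN/M\geq K_{0}.
\end{equation}
For $M<R$ this holds because $\mu(M)\leq HR$ and $\lambda(M)\geq HN^{9/20-1/4}\geq H$. Suppose that $M\geq R$ and $HN/M\geq K_{0}$. Cut a block of length $M$ into $R$ blocks $J$ of length $M/R$, and fix $x$. Since $\bs{\theta}\notin E_{2}(N,H,M/R)$, no two of the blocks with $|f_{H}(J;\bs{\theta},x)|>\lambda(M/R)$ are separated. Hence there are at most two such blocks. By induction,
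$$\mu(M)\leq 2\mu(M/R)+R\lambda(M/R)\leq 3R\lambda(M/R)=\tfrac{3}{4}R\lambda(M),$$
which proves (\ref{eq:mu}). A block of any length $M$ is a union of at most $K_{0}$ blocks of length $\max\{1,M/K_{0}\}$, and (\ref{eq:mu}) applies to these. Therefore $\mu(M)\leq K_{0}R\lambda(M)$ for all dyadic $M\leq N$.

Finally, for $X\leq N$ the set $I:=\mb{N}\cap[1,X]$ is a disjoint union of blocks of distinct lengths. It follows that $|f_{H}(I;\bs{\theta},x)|\ll K_{0}H^{7/8}\sqrt{A}$ for all $x$. Lemma \ref{lem:smoothing} now gives
$$\Delta\big(\bs{y}(\bs{\theta});\mc{A}\cap[1,X]\big)\ll 1+\sum_{H\leq N/2\ \mathrm{dyadic}}\frac{1}{H}\sup_{x}|f_{H}(I;\bs{\theta},x)|\ll K_{0}\sqrt{A},$$
as required.

\section{Proof of Lemma \ref{lem:density}}
\label{sec:density}

\subsection{Regular points and local averages}
The next lemma collects what we need to know about regular points. It is proved in Section \ref{sec:regular}.

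\begin{lem}
\label{lem:regular}
Let $0<Q\leq N$, let $\bs{\theta}$ be $(h,Q)$-regular, and let $J,J'$ be blocks. Then the following hold for smooth functions $g$ and $G$.
\begin{itemize}
\item[$i)$] If $g$ vanishes for $|\rho|\geq 1/2$, then
$$T_{h,Q}(J,g;\bs{\theta})=\sum_{n\in J\cap\mc{A}}g(n/N,0)+O\big(\|g\|_{6}A(Q/N)^{1/4}\big).$$
\item[$ii)$] For every interval $I$ we have $|S_{h}(I;\bs{\theta})|\ll\sqrt{A}\,(1+\#I/Q)$.
\item[$iii)$] If $Q$ is dyadic and $g$ vanishes for $|\rho|\geq 3$, then $|T_{h,Q}(J,g;\bs{\theta})|\ll\|g\|_{2}AN/Q$.
\item[$iv)$] Suppose that $\bs{\theta}$ is also $(l,Q)$-regular, and that $G(s,\rho,t,\sigma)$ vanishes unless $|\rho|,|\sigma|<1/2$. Then, with all terms evaluated at $\bs{\theta}$,
\begin{multline*}
\sum_{n,n'\in J}\ \sum_{m,m'\in J'}G\left(\frac{n}{N},\frac{n'-n}{Q},\frac{m}{N},\frac{m'-m}{Q}\right)u^{h}_{n'}\ov{u^{h}_{n}}\,u^{l}_{m'}\ov{u^{l}_{m}}\\
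=\sum_{n\in J\cap\mc{A}}\ \sum_{m\in J'\cap\mc{A}}G\left(\frac{n}{N},0,\frac{m}{N},0\right)+O\big(\|G\|_{12}A^{2}(Q/N)^{1/4}\big).
\end{multline*}
\end{itemize}
\end{lem}

Let $E$, $N$, $K$ and $W=K^{203}$ be as in Lemma \ref{lem:density}, and put
$$Q:=NK^{-200},\qquad\mbox{so that}\qquad WQ/N=K^{3}.$$
We use without further comment that $K\geq K_{0}$ is large. We call the cells of level $\log_{2}(NW)$ \emph{small}. If $\bs{\theta}$ and $\bs{\theta}'$ lie in one small cell, then
\begin{equation}
\label{eq:small}
y_{n}(\bs{\theta}')-y_{n}(\bs{\theta})=p(n/N),
\end{equation}
where $p$ is a polynomial of degree at most three whose coefficients have modulus at most $1/W$.

A cell of level $\log_{2}(N/W)$ is tiled by closed boxes with sides $W/N$, $W/N^{2}$, $W/N^{3}$, and each of these is tiled by small cells. It suffices to bound the proportion of small cells that meet $E$ in one such box $B$. We may assume that there is a point $\bs{\theta}^{0}\in B\cap E$.

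Fix a Schwartz function $w\geq 0$ on $\mb{R}^{3}$ such that $w\geq 1$ on $[-1,1]^{3}$ and $\widehat{w}(\bs{z}):=\int e(\bs{z}\cdot\bs{v})w(\bs{v})\,d\bs{v}$ is supported in $[-1,1]^{3}$. Set
$$\langle F\rangle:=\int_{\mb{R}^{3}}F\left(\bs{\theta}^{0}+\Big(\frac{Wv_{1}}{N},\frac{Wv_{2}}{N^{2}},\frac{Wv_{3}}{N^{3}}\Big)\right)w(\bs{v})\,d\bs{v}.$$
If $F\geq 0$, then the mean of $F$ over $B$ is at most $\langle F\rangle$. For each type of set we shall find a function $\Xi\geq 0$ that is large throughout every small cell meeting $E$, while $\langle\Xi\rangle$ is small. We also fix a smooth function $\chi$ on $\mb{R}$ that equals $1$ on $[-1/4,1/4]$ and vanishes outside $(-1/2,1/2)$.

\subsection{Sets of type 1}
Let $E=E_{1}(N,h,M)$, so that $K=N/M$ and $1\leq h\leq K$. We abbreviate $T_{h,M}$ to $T$. Fix a smooth function $\omega$ that equals $1$ for $1/2\leq|\rho|\leq 2$ and vanishes unless $1/4<|\rho|<3$. For $\bs{\xi}\in\mb{Z}^{2}$ put
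$$g_{\bs{\xi}}(s,\rho):=\omega(\rho)\,e\big((\xi_{1}s+\xi_{2}\rho)/8\big).$$
Given $g\in\mc{G}$, multiply it by a fixed cut-off in $s$ that equals $1$ on $[0,1]$ and is supported in $(-1,2)$, and expand the product in a Fourier series on $[-4,4]^{2}$. This shows that on $[0,1]\times\mb{R}$
\begin{equation}
\label{eq:Fourier}
g=\sum_{\bs{\xi}\in\mb{Z}^{2}}b_{\bs{\xi}}\,g_{\bs{\xi}},\qquad|b_{\bs{\xi}}|\ll(1+|\bs{\xi}|)^{-6}.
\end{equation}
We define
$$\Xi(\bs{\theta}):=\sum_{|\bs{\xi}|\leq K}(1+|\bs{\xi}|)^{-6}\sum_{J}|T(J,g_{\bs{\xi}};\bs{\theta})|^{2},$$
where $J$ runs over all blocks.

Let $\bs{\theta}\in E$. Then $|T(J,g;\bs{\theta})|>AK^{-1/4}$ for some block $J$ and some $g\in\mc{G}$. Since $\bs{\theta}$ is $(h,M)$-regular, Lemma \ref{lem:regular} $iii)$ shows that the terms of (\ref{eq:Fourier}) with $|\bs{\xi}|>K$ contribute
$$\ll AK\sum_{|\bs{\xi}|>K}|\bs{\xi}|^{-4}\ll A/K$$
to $T(J,g;\bs{\theta})$. Let $\bs{\theta}'$ lie in a small cell containing $\bs{\theta}$, and let $|\bs{\xi}|\leq K$. By (\ref{eq:small}),
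$$T(J,g_{\bs{\xi}};\bs{\theta}')-T(J,g_{\bs{\xi}};\bs{\theta})=T\big(J,(\varphi-1)g_{\bs{\xi}};\bs{\theta}\big),\qquad\varphi(s,\rho):=e\big(hp(s+\rho/K)-hp(s)\big).$$
Here $\|(\varphi-1)g_{\bs{\xi}}\|_{2}\ll K^{2}h/W$, so by Lemma \ref{lem:regular} $iii)$ this difference is also $O(A/K)$. Consequently $\sum_{|\bs{\xi}|\leq K}(1+|\bs{\xi}|)^{-6}|T(J,g_{\bs{\xi}};\bs{\theta}')|\gg AK^{-1/4}$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:lower1}
\Xi\gg A^{2}K^{-1/2}\quad\mbox{on every small cell that meets }E.
\end{equation}

We now estimate $\langle\Xi\rangle$. For $|\bs{\xi}|\leq K$ we have
\begin{equation}
\label{eq:expand1}
\big\langle|T(J,g_{\bs{\xi}};\cdot)|^{2}\big\rangle=\sum_{n,m,n',m'\in J}g_{\bs{\xi}}\Big(\frac{n}{N},\frac{m-n}{M}\Big)\,\ov{g_{\bs{\xi}}\Big(\frac{n'}{N},\frac{m'-n'}{M}\Big)}\,\widehat{w}(\bs{z})\,u^{h}_{n'}\ov{u^{h}_{n}}\,u^{-h}_{m'}\ov{u^{-h}_{m}},
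\end{equation}
where the last four factors are evaluated at $\bs{\theta}^{0}$, and $z_{i}=hW(m^{i}-n^{i}-m'^{i}+n'^{i})/N^{i}$. Consider a non-zero term, and put $r:=m-n$ and $r':=m'-n'$. Then $|r|>M/4$, and the conditions $|z_{1}|,|z_{2}|\leq 1$ give
$$|r-r'|\leq N/W,\qquad|r(m+n)-r'(m'+n')|\leq N^{2}/W.$$
Hence $|r|\,|(m+n)-(m'+n')|\leq 3N^{2}/W$, and so
$$|n'-n|+|m'-m|\ll KN/W=QK^{-2}.$$
We may therefore insert the factor $\chi((n'-n)/Q)\chi((m'-m)/Q)$ without changing (\ref{eq:expand1}). The sum becomes the one in Lemma \ref{lem:regular} $iv)$, with $J'=J$, $l=-h$, and
$$G(s,\rho,t,\sigma)=\chi(\rho)\chi(\sigma)\,g_{\bs{\xi}}\big(s,K(t-s)\big)\,\ov{g_{\bs{\xi}}\big(s',K(t'-s')\big)}\,\widehat{w}(\bs{z}),$$
where $s':=s+\rho Q/N$, $t':=t+\sigma Q/N$, and $z_{i}=hW(t^{i}-t'^{i}-s^{i}+s'^{i})$. Each $z_{i}$ equals $hK^{3}$ times a polynomial in $s,\rho,t,\sigma$ with bounded coefficients. Thus each differentiation of $G$ costs a factor $O(K^{4})$, and $\|G\|_{12}\ll K^{48}$.

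The point $\bs{\theta}^{0}$ is $(\pm h,Q)$-regular, because $Q\leq M$. Since $(Q/N)^{1/4}=K^{-50}$, Lemma \ref{lem:regular} $iv)$ and (\ref{eq:spread}) yield
\begin{align*}
\big\langle|T(J,g_{\bs{\xi}};\cdot)|^{2}\big\rangle&\ll\#\big\{(n,m)\in(J\cap\mc{A})^{2}:|m-n|<3M\big\}+A^{2}K^{-2}\\
&\ll\#(J\cap\mc{A})\,AK^{-9/10}+A^{2}K^{-2}.
\end{align*}
Blocks of length at most $M/4$ contribute nothing to $\Xi$. The remaining blocks are $O(K)$ in number and have $O(\log K)$ different lengths. Hence $\langle\Xi\rangle\ll A^{2}K^{-9/10}\log K$. By (\ref{eq:lower1}), the proportion of small cells in $B$ that meet $E$ is $O(K^{-2/5}\log K)$, and so it is at most $K^{-1/3}$.

\subsection{Sets of type 2}
Let $E=E_{2}(N,H,M)$, so that $K=HN/M$. Write $f:=f_{H}$ and $\lambda:=\lambda_{H}(M)=H\sqrt{A}K^{-1/8}$. We define
$$\Xi(\bs{\theta}):=\sum_{(J,J')}\int_{0}^{1}\big|f(J;\bs{\theta},x)f(J';\bs{\theta},x)\big|^{2}\,dx,$$
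where $(J,J')$ runs over all $M$-pairs.

Let $\bs{\theta}\in E$, and let $\bs{\theta}'$ lie in a small cell containing $\bs{\theta}$. For $H\leq h<2H$ and every interval $I$, Lemma \ref{lem:regular} $ii)$ gives $|S_{h}(I;\bs{\theta})|\ll\sqrt{A}K^{200}$. By (\ref{eq:small}) and partial summation,
$$|S_{h}(J;\bs{\theta}')-S_{h}(J;\bs{\theta})|\ll(h/W)\sqrt{A}K^{200}\ll\sqrt{A}K^{-2}.$$
So replacing $\bs{\theta}$ by $\bs{\theta}'$ changes each value of $f$ by at most $\lambda/2$. It follows that $|f(J;\bs{\theta}',x)f(J';\bs{\theta}',x)|\geq\lambda^{2}/4$ for some $x$ and some $M$-pair. This product is a trigonometric polynomial in $x$ with fewer than $2H$ frequencies, so the square of its maximum is at most $2H$ times its mean square. Hence
\begin{equation}
\label{eq:lower2}
\Xi\gg\lambda^{4}/H=H^{3}A^{2}K^{-1/2}\quad\mbox{on every small cell that meets }E.
\end{equation}

The contribution of one $M$-pair $(J,J')$ to $\langle\Xi\rangle$ is
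\begin{equation}
\label{eq:expand2}
\sum_{\substack{H\leq h,h',l,l'<2H\\ h'-h+l'-l=0}}c_{h}c_{h'}c_{l}c_{l'}\sum_{n,n'\in J}\ \sum_{m,m'\in J'}\widehat{w}(\bs{z})\,u^{h'}_{n'}\ov{u^{h}_{n}}\,u^{l'}_{m'}\ov{u^{l}_{m}}.
\end{equation}
The last four factors are again evaluated at $\bs{\theta}^{0}$, and, with $(s,s',t,t'):=(n,n',m,m')/N$, we have
$$z_{i}=W\big(h's'^{i}-hs^{i}+l't'^{i}-lt^{i}\big).$$
In a non-zero term $|z_{1}|,|z_{2}|,|z_{3}|\leq 1$ and $h'-h+l'-l=0$. Therefore
\begin{equation}
\label{eq:cubic}
\big|h'q(s')-hq(s)+l'q(t')-lq(t)\big|\ll 1/W
\end{equation}
for every polynomial $q$ of degree at most three with bounded coefficients. As $J$ and $J'$ are separated, each of $s,s'$ is at distance at least $M/N\geq 1/K$ from each of $t,t'$. Taking $q(Z)=(Z-s')(Z-t)(Z-t')$ in (\ref{eq:cubic}), and then exchanging the roles of the two blocks, we find
$$|s'-s|+|t'-t|\ll K^{2}/W.$$
Taking next $q(Z)=(Z-t)(Z-t')$, we find
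$$|h'-h|\,K^{-2}\leq|h'-h|\,|q(s)|\ll 1/W+H|s'-s|\ll K^{3}/W.$$
Thus $h'=h$, and hence $l'=l$. We also have $|n'-n|+|m'-m|\ll Q/K$, so we may insert the same cut-off factors as before.

For each $(h,l)$, the inner sum in (\ref{eq:expand2}) is now the one in Lemma \ref{lem:regular} $iv)$, with
$$G(s,\rho,t,\sigma)=\chi(\rho)\chi(\sigma)\,\widehat{w}(\bs{z}),\qquad z_{i}=W\big(h(s'^{i}-s^{i})+l(t'^{i}-t^{i})\big),$$
where $s'=s+\rho Q/N$ and $t'=t+\sigma Q/N$. Each $z_{i}$ equals $HK^{3}$ times a polynomial with bounded coefficients, and $H\leq K$. So once more $\|G\|_{12}\ll K^{48}$. By the definition of $E$, the point $\bs{\theta}^{0}$ is $(h,Q)$-regular and $(l,Q)$-regular. Hence (\ref{eq:expand2}) is
$$\ll H^{2}\big(\#(J\cap\mc{A})\,\#(J'\cap\mc{A})+A^{2}K^{-2}\big).$$
Each of the $N/M$ blocks of length $M$ belongs to $O(1)$ $M$-pairs. Using (\ref{eq:spread}) and $K\geq N/M$, we obtain $\langle\Xi\rangle\ll H^{2}A^{2}(M/N)^{9/10}$. By (\ref{eq:lower2}), the proportion of small cells in $B$ that meet $E$ is
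$$\ll K^{1/2}H^{-1}(M/N)^{9/10}\leq K^{-2/5},$$
and so it is at most $K^{-1/3}$. This completes the proof of Lemma \ref{lem:density}.

\section{Proof of Lemma \ref{lem:regular}}
\label{sec:regular}

We omit $\bs{\theta}$ from the notation.

$i)$ The terms with $m=n$ give the main term. Fix a smooth function $\psi$, supported in $1/2\leq|\rho|\leq 2$, such that $\sum_{M\ \mathrm{dyadic}}\psi(r/M)=1$ for $|r|\geq 1$. Since only pairs with $|m-n|<Q/2$ occur, the remaining terms add up to
$$\sum_{M<Q\ \mathrm{dyadic}}T_{h,M}(J,g_{M}),\qquad g_{M}(s,\rho):=\psi(\rho)\,g(s,\rho M/Q).$$
We have $\|g_{M}\|_{6}\ll\|g\|_{6}$. By regularity the term indexed by $M$ is $O(\|g\|_{6}A(M/N)^{1/4})$, and we sum the geometric series.

$ii)$ Let $J$ be a block of length $M\leq Q/4$. Since $\bs{\theta}$ is $(h,4M)$-regular, part $i)$ with $g(s,\rho)=\chi(\rho)$, together with (\ref{eq:spread}), gives
$$|S_{h}(J)|^{2}=T_{h,4M}(J,\chi)\ll\#(J\cap\mc{A})+A(M/N)^{1/4}\ll A(M/N)^{1/4}.$$
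Every interval is a disjoint union of blocks with at most two of each length. Hence $|S_{h}(I)|\ll\sqrt{A}$ whenever $\#I\leq Q/4$. If $Q\geq 4$, we cut a general interval into $O(1+\#I/Q)$ such pieces. If $Q<4$, the trivial bound $|S_{h}(I)|\leq\#I$ suffices, as $A\geq 1$.

$iii)$ Cut $[1,N]$ into $N/Q$ blocks of length $Q$. When $n$ lies in one of them, $m$ may be restricted to an interval of at most $7Q$ integers. The weight $\Phi(n,m):=g(n/N,(m-n)/Q)$ satisfies $|\partial_{n}^{a}\partial_{m}^{b}\Phi|\ll\|g\|_{2}Q^{-a-b}$ for $a,b\in\{0,1\}$. Partial summation in both variables therefore gives, whether or not $\bs{\theta}$ is regular,
\begin{equation}
\label{eq:crude}
|T_{h,Q}(J,g)|\ll\|g\|_{2}\,\frac{N}{Q}\,\max_{\#I\leq 7Q}|S_{h}(I)|^{2}.
\end{equation}
Now apply $ii)$.

$iv)$ The left-hand side equals $T_{h,Q}(J,G_{1})$, where $G_{1}(s,\rho):=T_{l,Q}(J',G(s,\rho,\cdot,\cdot))$. We apply $i)$ in the last two variables to $G$ and to its derivatives of order at most six in $(s,\rho)$. This shows that
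$$G_{1}(s,\rho)=\sum_{m\in J'\cap\mc{A}}G(s,\rho,m/N,0)+G_{2}(s,\rho),\qquad\|G_{2}\|_{6}\ll\|G\|_{12}A(Q/N)^{1/4}.$$
Since $\#(J'\cap\mc{A})\leq A$, it follows that $\|G_{1}\|_{6}\ll\|G\|_{12}A$. We finish by applying $i)$ to $G_{1}$ and using $\#(J\cap\mc{A})\leq A$.

\section{Proof of Lemma \ref{lem:smoothing}}
\label{sec:smoothing}

We may assume that $N\geq 4$. Put $\phi(x):=\sum_{n\in\mc{S}}(\{x+y_{n}\}-1/2)$ and $D:=\sup|\phi|$. For $0\leq a<b\leq 1$ we have $\mathbf{1}_{[a,b)}(\{y\})-(b-a)=\{y-b\}-\{y-a\}$, so $\Delta(\bs{y};\mc{S})\leq 2D$. Let $F(x):=\sum_{|h|<N}(1-|h|/N)e(hx)$ be the Fej\'er kernel. Then
$$(\phi*F)(x)=-\frac{1}{\pi}\,\mathrm{Im}\sum_{1\leq h<N}\Big(\frac{1}{h}-\frac{1}{N}\Big)e(hx)\sum_{n\in\mc{S}}e(hy_{n}).$$
It is thus enough to show that $D\leq 2\sup|\phi*F|+6$, and we may assume that $D>4$.

Let $|\phi(x_{0})|>4$. We have $\phi(x+v)\leq\phi(x)+Nv$ for all $x$ and all $v\geq 0$. Hence there is an interval of length $4/N$, with endpoint $x_{0}$, on which $\phi$ has constant sign and $|\phi|\geq|\phi(x_{0})|-4$. Since $0\leq F(x)\leq 1/(4Nx^{2})$ for $0<|x|\leq 1/2$, the kernel has mass at least $3/4$ on $[-2/N,2/N]$. At the midpoint of our interval we therefore have
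$$|\phi*F|\geq\tfrac{3}{4}\big(|\phi(x_{0})|-4\big)-\tfrac{1}{4}D.$$
Letting $|\phi(x_{0})|$ tend to $D$ gives the claim.

\section{Proof of Theorem \ref{thm:main} $ii)$}

We show that a point with very small Weyl sums lies in an exceptional set for every large $N$, and that this is exponentially unlikely. Take $\mc{A}=\mb{N}$, so that $A=N$, and let $(x_{n})$ be arbitrary. Let $K_{0}=2^{j_{0}}$ be a large absolute constant, and let $\varepsilon>0$ be small in terms of $K_{0}$. Suppose that $N\geq K_{0}$ is dyadic and that
\begin{equation}
\label{eq:tiny}
\Big|\sum_{n\leq X}e\big(y_{n}(\bs{\theta})\big)\Big|\leq 2\varepsilon\sqrt{N}\quad\mbox{for all }X\leq N.
\end{equation}
Then $\bs{\theta}\in E_{1}(N,1,M)$ for some dyadic $M\leq N/K_{0}$. Otherwise $\bs{\theta}$ would be $(1,Q)$-regular for $Q=N/K_{0}$, and Lemma \ref{lem:regular} $i)$ would give $|T_{1,Q}(\{1,\dotsc,N\},\chi;\bs{\theta})|\geq N/2$. But (\ref{eq:crude}) and (\ref{eq:tiny}) show that this quantity is $O(K_{0}\varepsilon^{2}N)$.

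For $j_{0}\leq j\leq\nu$, let $F(\nu,j)$ be the union of the cells of level $\nu+203j$ that meet $E_{1}(2^{\nu},1,2^{\nu-j})$, and call $[\nu-203j,\nu+203j]$ its \emph{window}. By Lemma \ref{lem:density}, $F(\nu,j)$ fills at most a proportion $2^{-j/3}$ of each cell of level $\nu-203j$. If sets $F(\nu_{i},j_{i})$ have pairwise disjoint windows, it follows that their intersection has measure at most $\prod_{i}2^{-j_{i}/3}$ in $[0,1]^{3}$. To see this, apply the bound to the windows in increasing order, using periodicity if the first one begins at a negative level.

Let $V\geq j_{0}$ be an integer, and let $Z_{V}$ be the set of $\bs{\theta}\in[0,1]^{3}$ that satisfy (\ref{eq:tiny}) for all $N=2^{\nu}$ with $V\leq\nu\leq 2V$. A point of $Z_{V}$ lies in some $F(\nu,j)$ for each such $\nu$, and the corresponding windows cover $[V,2V]$. By the Vitali covering lemma we can select disjoint windows among these, of total length at least $V/3$. They satisfy $\sum_{i}j_{i}\geq V/1218$, so that $\prod_{i}2^{-j_{i}/3}\leq 2^{-V/7308}\prod_{i}2^{-j_{i}/6}$. Summing over all possible selections, we find that the measure of $Z_{V}$ is at most
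\begin{equation}
\label{eq:ZV}
2^{-V/7308}\Big(1+\sum_{j\geq j_{0}}2^{-j/6}\Big)^{V+1}\leq 2^{-V/10^{4}},
\end{equation}
provided that $j_{0}$ is large enough. This bound is uniform in $(x_{n})$. By Fubini's theorem, it also bounds the measure of the set $Z'_{V}$ of those $\bs{\alpha}\in(\mb{R}/\mb{Z})^{k}$ for which (\ref{eq:tiny}) holds, with $P_{\bs{\alpha}}(n)$ in place of $y_{n}(\bs{\theta})$, for the same values of $N$.

For $X_{0}\in\mb{N}$, let $Y(X_{0})$ be the set of $\bs{\alpha}\in(\mb{R}/\mb{Z})^{k}$ such that $|\sum_{n\leq X}e(P_{\bs{\alpha}}(n))|\leq\varepsilon\sqrt{X}$ for all $X\geq X_{0}$. Put $r_{V}:=2^{-2V(k+1)}$. Moving each entry of $\bs{\alpha}$ by at most $r_{V}$ changes every sum with $X\leq 2^{2V}$ by at most $2\pi k$. Hence, for all large $V$, the $r_{V}$-neighbourhood of $Y(X_{0})$ lies in $Z'_{V}$. By (\ref{eq:ZV}), $Y(X_{0})$ can then be covered by $r_{V}^{-k}2^{-V/10^{4}}$ cubes of side $r_{V}$, so that
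$$\dim Y(X_{0})\leq k-\frac{1}{2\cdot 10^{4}(k+1)}.$$
By (\ref{eq:Koksma}), every $\bs{\alpha}$ with $\limsup\Delta_{N}(\bs{\alpha})/\sqrt{N}<\varepsilon/(2\pi)$ lies, modulo $\mb{Z}^{k}$, in one of the countably many sets $Y(X_{0})$. This proves part $ii)$ with $\varepsilon_{0}=\varepsilon/(2\pi)$.

\end{document}
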